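\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W}
\newcommand\x{\boldsymbol x}
\newcommand\y{\boldsymbol y}
\newcommand\X{\mathbf X}
\newcommand\bxi{\boldsymbol\xi}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\gw{gw}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator*\avg{avg}

\title{Mean field limit of forward-backward particles through shocks}
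\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ forward-backward particles whose drift depends on the average of their scalar backward components. The coefficients are bounded and Lipschitz, the horizon is arbitrary, and no monotonicity, convexity or potential structure is assumed. The McKean--Vlasov limit may then have many solutions, and its master equation develops shocks. We prove that the decoupling fields of the particle systems still converge. Their graphs, taken with respect to an additive shift of the terminal condition, converge uniformly at the rate of the empirical measure in the quadratic Wasserstein distance. This rate is optimal, up to a logarithm in dimension four. The limit is the entropy solution of the master equation. We deduce propagation of chaos, at the same rate, along every characteristic that avoids the singularities of this solution, and a selection principle for a class of large games.
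\end{abstract}

\maketitle

\section{Introduction}

For weakly interacting diffusions with Lipschitz coefficients, Kac's propagation of chaos holds on every bounded time interval \cite{Sz}. Lauri\`ere and Tangpi \cite{LT} showed that the same is true of particles that run backward from independent terminal values. They also approximated a semilinear PDE on the Wasserstein space by finite dimensional PDEs, at the rate at which empirical measures converge. That result is stated for smooth coefficients and a short horizon, and the forward particles do not feel the backward ones.

In equilibrium problems they do. The backward variable is an expectation about the future, such as a price. Agents react to it, and their reactions determine the quantity that was expected. With nondegenerate noise the $n$-particle system has exactly one solution on any horizon. Its McKean--Vlasov limit can have several, because the noise in the empirical measure disappears. The question is \emph{whether the $n$-particle system still converges, and what it selects}.

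We answer this question for the decoupling field when the feedback passes through one real number, the average of the backward particles. This does not make the problem finite dimensional: all coefficients may depend on the whole empirical measure. The idea is to add a constant $\lambda$ to the terminal condition and to ask which $\lambda$ produces a given initial value $y$. The limiting value is in general a discontinuous function of $\lambda$, but the inverse function is Lipschitz. Theorem~\ref{thm:main} states that these inverse functions converge uniformly, with the rate found in \cite{LT}. It needs neither smoothness nor a bound on the horizon. We assume throughout that the volatility is constant, that there is no common noise, and that the generator does not depend on $Z$. We claim nothing about vector valued feedback.

Rates for backward particles go back to \cite{BDLP,LT}, and sharp local rates were obtained recently by Gao, Hu and Wen \cite{GHW}. For fully coupled systems, quantitative results usually rest on a short horizon, on monotonicity, or on a regular solution of the master equation \cite{CDLL,CCD,LT2,JT}. Compactness methods \cite{La} describe the possible limit points without choosing among them. Selection theorems are known for models that reduce to finitely many variables \cite{DFT,CDFP,CDi}, and for potential games with additional structure \cite{GWZ,Sub}. Weak solutions of potential master equations were constructed in \cite{CDe}.

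The works closest to ours concern scalar feedback. Delarue and Foguen Tchuendom \cite{DFT} and Cecchin, Dai Pra, Fischer and Pelino \cite{CDFP} found that large games select the entropy solution of a one dimensional conservation law. Graber and M\'esz\'aros \cite{GM} derived a scalar transport equation on the Wasserstein space, and studied its entropy solutions when it reduces to an equation for the mean. Graber \cite{Gr} treated discrete measures and pointed to general measures as a major open question. The obstacle to a mean field limit is that Kruzhkov's theory \cite{Kr} is an $L^1$ theory. Its constants grow exponentially with the dimension, which here is $nd$.

Our proof starts from Brenier's transport-collapse scheme and his level set formulation of conservation laws \cite{Br1,Br2}. We view the backward variable as a control. The scheme then depends only on how the coefficients respond to control paths, and it is stable under uniformly small changes of this response. The responses of the particle system and of its limit are close only outside a rare event, and feedback can amplify rare events. The main estimate, Lemma~\ref{lem:rare}, bounds this amplification independently of the dimension. It holds because the set of states reachable with a scalar control has bounded Gaussian width. A random projection reduces the dynamics to dimension $\delta^{-2}$ with error $\delta$, and there the $L^1$ estimate costs a factor $e^{C/\delta^2}$. The rare event has probability $e^{-n\delta^2/C}$. The two balance at $\delta=n^{-1/4}$, which never exceeds the worst case sampling error in $\cW_2$.

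Section~\ref{sec:results} gives the setting and the results, and Section~\ref{sec:proofs} contains the proofs.

\section{Setting and main results}\label{sec:results}

\subsection{Setting and notation}

Fix $d\ge1$, $T>0$ and $q>4$. Let $\cP_2$ be the set of probability measures on $\RR^d$ with finite second moment, with the Wasserstein distance $\cW_2$. The law of a random variable $X$ is $\cL(X)$. For $\x\in(\RR^d)^n$ and $\mu\in\cP_2$, put
\[
L^n(\x)=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad
\|\x\|_n^2=\frac1n\sum_{i=1}^n|x_i|^2,\qquad
m_q(\mu)=1+\Big(\int|x|^q\,d\mu\Big)^{1/q}.
\]
By \cite[Theorem 1]{FG}, an i.i.d.\ sample $\bxi=(\xi_1,\dots,\xi_n)$ from $\mu$ satisfies
\begin{equation}\label{eq:FG}
E\big[\cW_2^2(L^n(\bxi),\mu)\big]\le C\,m_q(\mu)^2\varepsilon_n,\qquad
\varepsilon_n=\begin{cases}n^{-1/2},&d<4,\\ n^{-1/2}\log(1+n),&d=4,\\ n^{-2/d},&d>4.\end{cases}
\end{equation}

The following assumption is in force throughout.
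\begin{itemize}
\item[(Lip)] The functions $B:\RR^d\times\cP_2\times\RR\to\RR^d$, $F:\RR^d\times\cP_2\times\RR\to\RR$ and $G:\RR^d\times\cP_2\to\RR$ are bounded by $L$ and $L$-Lipschitz. The matrix $\sigma\in\RR^{d\times d}$ is invertible and $|\sigma|\le L$.
\end{itemize}
Unless stated otherwise, $C$ denotes a constant depending only on $d,q,L,T$. We set $M=L(1+T)$.

Let $W^1,\dots,W^n$ be independent Brownian motions in $\RR^d$. For $\lambda\in\RR$, the particle system started from $(t,\x)$ is
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
X^i_s&=x_i+\int_t^sB(X^i_r,L^n(\X_r),\bar Y_r)\,dr+\sigma(W^i_s-W^i_t),\qquad \bar Y=\frac1n\sum_{j=1}^nY^j,\\
Y^i_s&=\lambda+G(X^i_T,L^n(\X_T))+\int_s^TF(X^i_r,L^n(\X_r),\bar Y_r)\,dr-\sum_{j=1}^n\int_s^TZ^{i,j}_r\,dW^j_r .
\end{aligned}\right.
\end{equation}
Averaging over $i$ gives a closed equation for $(\X,\bar Y)$, with generator $f$ and terminal function $\lambda+g$, where
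\[
f(\mu,y)=\int F(x,\mu,y)\,\mu(dx),\qquad g(\mu)=\int G(x,\mu)\,\mu(dx).
\]
These functions are bounded by $L$ and $2L$-Lipschitz. Every bounded Lipschitz pair $(f,g)$ arises in this way.

We use the following classical facts about nondegenerate forward-backward equations \cite{MPY,De}. System \eqref{eq:system} has a unique square integrable solution, and $\bar Y_s=v^n_\lambda(s,\X_s)$. The \emph{decoupling field} $v=v^n_\lambda$ is bounded and continuous, Lipschitz in $\x$ uniformly in time, and of class $C^{1,2}$ on $[0,T)\times(\RR^d)^n$. It solves
\begin{equation}\label{eq:npde}
\partial_tv+\sum_{i=1}^nB(x_i,L^n(\x),v)\cdot\partial_{x_i}v+\frac12\sum_{i=1}^n\operatorname{tr}(\sigma\sigma^\top\partial^2_{x_i}v)+f(L^n(\x),v)=0
\end{equation}
with $v(T,\x)=\lambda+g(L^n(\x))$. Its Lipschitz constant depends on $n$. The formal limit of \eqref{eq:npde} is the master equation
\begin{equation}\label{eq:master}
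\partial_tV+\int\Big[B(x,\mu,V)\cdot\partial_\mu V(x)+\frac12\operatorname{tr}\big(\sigma\sigma^\top\partial_x\partial_\mu V(x)\big)\Big]\mu(dx)+f(\mu,V)=0
\end{equation}
for $V=V(t,\mu)$, with $V(T,\mu)=\lambda+g(\mu)$.

\subsection{Convergence of the decoupling fields}\label{sec:conv}

We first describe the limit. For a bounded Borel function $\phi:\RR\to\RR$, let
\[
\cC[\phi]=\int_\RR\big(\one_{\{y<\phi(y)\}}-\one_{\{y<0\}}\big)\,dy .
\]
If $\phi$ is continuous and has a single fixed point, then $\cC[\phi]$ is that point. If its graph crosses the diagonal exactly at $y_1<y_2<y_3$, then $\cC[\phi]=y_1-y_2+y_3$.

Let $\Phi^y_h\mu$ be the law at time $h$ of the solution of $dX=B(X,\cL(X),y)\,ds+\sigma\,dW$ with initial law $\mu$. For $T/h$ an integer and $t$ on the grid of mesh $h$, define
\begin{equation}\label{eq:scheme}
V^h_\lambda(T,\mu)=\lambda+g(\mu),\qquad
V^h_\lambda(t,\mu)=\cC\big[y\mapsto V^h_\lambda(t+h,\Phi^y_h\mu)+hf(\mu,y)\big].
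\end{equation}
At other times we use the value at the next grid point.

We shall see that $v^n_\lambda$ and $V^h_\lambda$ are strictly increasing in $\lambda$ and lie within $M$ of $\lambda$. Their inverses are
\[
\Lambda^n(t,\x,y)=\inf\{\lambda:v^n_\lambda(t,\x)\ge y\},\qquad
\Lambda^h(t,\mu,y)=\inf\{\lambda:V^h_\lambda(t,\mu)\ge y\}.
\]

\begin{theorem}\label{thm:main}
Assume \textup{(Lip)}, and let $T>0$ be arbitrary. As $h\to0$, the functions $\Lambda^h$ converge uniformly on compact sets to a function $\Lambda$ on $[0,T]\times\cP_2\times\RR$. This function is nondecreasing in $y$, satisfies $|\Lambda-y|\le M$, and
\begin{equation}\label{eq:modulus}
|\Lambda(t,\mu,y)-\Lambda(s,\nu,y')|\le C\big(|t-s|^{1/2}+\cW_2(\mu,\nu)+|y-y'|\big).
\end{equation}
For all $n\ge1$, $\x\in(\RR^d)^n$ and $\mu\in\cP_2$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T],\,y\in\RR}\big|\Lambda^n(t,\x,y)-\Lambda(t,\mu,y)\big|
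\le C\Big(m_q(L^n(\x))\sqrt{\varepsilon_n}+\cW_2(L^n(\x),\mu)\Big).
\end{equation}
In particular, if $\bxi$ is an i.i.d.\ sample from $\mu$, then
\begin{equation}\label{eq:iid}
E\Big[\sup_{t,y}\big|\Lambda^n(t,\bxi,y)-\Lambda(t,\mu,y)\big|^2\Big]\le C\,m_q(\mu)^2\,\varepsilon_n .
\end{equation}
\end{theorem}

To return to the decoupling field, write
\[
\{y:\Lambda(t,\mu,y)=\lambda\}=[V^-_\lambda(t,\mu),V^+_\lambda(t,\mu)].
\]
We call $(t,\mu)$ a \emph{shock point} for $\lambda$ if this interval is not a single point. Otherwise we denote the point by $V_\lambda(t,\mu)$.

\begin{corollary}\label{cor:values}
Let $L^n(\x^n)\to\mu$ in $\cP_2$ with $\sup_nm_q(L^n(\x^n))<\infty$, and let $\delta_n$ be the right side of \eqref{eq:main} for $\x=\x^n$.
\begin{enumerate}
\item[(i)] If $(t,\mu)$ is not a shock point for $\lambda$, then $v^n_\lambda(t,\x^n)\to V_\lambda(t,\mu)$. For each $(t,\mu)$, this covers all but countably many $\lambda$.
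\item[(ii)] For each $(t,\mu)$ and almost every $\lambda$, the error $|v^n_\lambda(t,\x^n)-V_\lambda(t,\mu)|$ is $O(\delta_n)$. Its integral in $\lambda$ over any interval of length one is at most $C\delta_n$.
\item[(iii)] For all but countably many $\lambda$, the shock points form a meagre subset of $[0,T]\times\cP_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\Lambda^n(t,\x,v^n_\lambda(t,\x))=\lambda$, estimate \eqref{eq:main} gives $V^-_{\lambda-\delta_n}\le v^n_\lambda\le V^+_{\lambda+\delta_n}$. The numbers $V^\mp_\lambda$ are the left and right limits of one increasing function of $\lambda$, which stays within $M$ of $\lambda$. Such a function has countably many jumps and is differentiable almost everywhere. This gives (i) and the first part of (ii). Integrating the two bounds in $\lambda$ gives the second part.

For (iii), note that $V^+_\lambda-V^-_\lambda$ is upper semicontinuous in $(t,\mu)$, and that its sum over all $\lambda$ in a unit interval is at most $1+2M$. Integrate against a probability measure of full support. For all but countably many $\lambda$ the integral is zero, and then $\{V^+_\lambda=V^-_\lambda\}$ is a dense $G_\delta$ set.
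\end{proof}

\begin{remark}[Optimality]
Take $B=F=0$ and $G=1\wedge\cW_2(\cdot,\mu)$. Choosing $t=T$ shows that the left side of \eqref{eq:iid} is at least $E[1\wedge\cW_2^2(L^n(\bxi),\mu)]$. This is of order $n^{-1/2}$ for a two point law, and at least $cn^{-2/d}$ for the uniform law on a cube. So only the logarithm for $d=4$ could be improved.

For $d>4$ the first term of \eqref{eq:main} is needed at every $t<T$. Take $\x=0$, $\mu=\delta_0$ and $G=1\wedge\cW_2(\cdot,\cL(\sigma W_{T-t}))$, and recall that a measure with $n$ atoms is at distance at least $cn^{-1/d}$ from this Gaussian law.
\end{remark}

\subsection{The limiting PDE on the Wasserstein space}

We now say in which sense the level sets of $\Lambda$ solve \eqref{eq:master}. The definition is modelled on Giga's proper viscosity solutions \cite{Gi}.

Take a probability space with a Brownian motion $\tilde W$ and an independent uniform variable, and let $(\tilde\cF_t)$ be the augmented filtration they generate. Let $\HH=L^2(\tilde\cF_T;\RR^d)$, and let $\cD$ be the closed set of $(t,X)\in[0,T]\times\HH$ such that $X$ is $\tilde\cF_t$-measurable. Put
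\[
\mu(t,X)=\cL(X+\sigma\tilde W_t),\qquad \hat B(t,X,y)=B\big(X+\sigma\tilde W_t,\mu(t,X),y\big).
\]
Every $(t,\mu)$ is of the form $(t,\mu(t,X))$ with $(t,X)\in\cD$. We regard functions of $(t,\mu)$ as functions on $\cD$. For constant $y$, the equation $\dot X_s=\hat B(s,X_s,y)$ preserves $\cD$ and induces the flow $\Phi^y$ on laws.

A \emph{test function} is a continuous $\varphi:\cD\to\RR$ for which there is a continuous $\cA\varphi:\cD\times\RR\to\RR$ with $\frac d{ds}\varphi(s,X_s)=\cA\varphi(s,X_s,y)$ along these solutions. Every $C^1$ function on $\RR\times\HH$ qualifies, with $\cA\varphi=\partial_t\varphi+\langle D\varphi,\hat B\rangle$. By It\^o's formula, so does every smooth cylindrical function of $(t,\mu)$ with bounded derivatives. In that case $\cA$ is the differential operator in \eqref{eq:master}, with the last argument of $B$ frozen at $y$.

Below, $\avg_{[\alpha,\beta]}$ is the mean over $y\in[\alpha,\beta]$, or the value at $\alpha$ if $\alpha=\beta$.

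\begin{definition}\label{def:entropy}
Let $\Gamma:[0,T]\times\cP_2\times\RR\to\RR$ be uniformly continuous and nondecreasing in $y$, with $\Gamma-y$ bounded. Let $\varphi$ range over test functions and $\chi$ over nondecreasing $C^1$ functions of $y$.

We call $\Gamma$ an \emph{entropy subsolution} if, whenever $\Gamma-\varphi-\chi$ attains its maximum over $\cD\times\RR$ at $(t,X,\beta)$ with $t<T$,
\[
\avg_{[\alpha,\beta]}\cA\varphi(t,X,\cdot)-f(\mu(t,X),\beta)\chi'(\beta)\ge0,\qquad
\alpha=\min\{y:\Gamma(t,X,y)=\Gamma(t,X,\beta)\}.
\]
We call it an \emph{entropy supersolution} if, whenever $\Gamma-\varphi-\chi$ attains its minimum at $(t,X,\alpha)$ with $t<T$,
\[
\avg_{[\alpha,\beta]}\cA\varphi(t,X,\cdot)-f(\mu(t,X),\alpha)\chi'(\alpha)\le0,\qquad
\beta=\max\{y:\Gamma(t,X,y)=\Gamma(t,X,\alpha)\}.
\]
An \emph{entropy solution} is both.
\end{definition}

Where $\Gamma$ is smooth and $\partial_y\Gamma>0$, these conditions express that its level sets are graphs of solutions of \eqref{eq:master}. At a shock point, the averaged velocity is the Rankine--Hugoniot speed, and the averages over subintervals express Oleinik's entropy condition.

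\begin{proposition}\label{prop:entropy}
The function $\Lambda$ of Theorem~\ref{thm:main} is the unique entropy solution with $\Lambda(T,\mu,y)=y-g(\mu)$.
\end{proposition}

\subsection{Propagation of chaos}

Let $m_q(\mu)<\infty$. Start \eqref{eq:system} at time $0$ from an i.i.d.\ sample $\bxi$ of $\mu$, independent of the Brownian motions. Suppose that $(0,\mu)$ is not a shock point for $\lambda$. The \emph{selected characteristic} is the unique solution of the forward system
\begin{equation}\label{eq:char}
d\tilde X^i_s=B(\tilde X^i_s,\mu_s,\bar y_s)\,ds+\sigma\,dW^i_s,\qquad
\mu_s=\cL(\tilde X^i_s),\qquad
d\bar y_s=-f(\mu_s,\bar y_s)\,ds,
\end{equation}
with $\tilde X^i_0=\xi_i$ and $\bar y_0=V_\lambda(0,\mu)$. We call it \emph{regular on $[0,\tau]$} if, for some $c>0$,
\begin{equation}\label{eq:regular}
|\Lambda(s,\mu_s,y)-\Lambda(s,\mu_s,\bar y_s)|\ge c\,|y-\bar y_s|\qquad\text{for all }s\in[0,\tau],\ y\in\RR .
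\end{equation}
This says that the entropy solution has a Lipschitz dependence on the shift at the points of this one curve. There may be shocks elsewhere.

\begin{theorem}\label{thm:chaos}
Suppose that the selected characteristic is regular on $[0,\tau]$. Then
\[
E\Big[\sup_{s\le\tau}|X^i_s-\tilde X^i_s|^2\Big]+\sup_{s\le\tau}E\Big[|\bar Y_s-\bar y_s|^2+\cW_2^2(L^n(\X_s),\mu_s)\Big]\le C\varepsilon_n,
\]
where $C$ also depends on $c$ and $m_q(\mu)$. If $\tau=T$, the i.i.d.\ processes
\[
\tilde Y^i_s=\lambda+E\Big[G(\tilde X^i_T,\mu_T)+\int_s^TF(\tilde X^i_r,\mu_r,\bar y_r)\,dr\ \Big|\ \xi_i,(W^i_r)_{r\le s}\Big]
\]
satisfy $E[\tilde Y^i_s]=\bar y_s$. Thus $(\tilde X^i,\tilde Y^i)$ solves the McKean--Vlasov version of \eqref{eq:system}. Moreover $E[\sup_{s\le T}|Y^i_s-\tilde Y^i_s|^2]\le C\varepsilon_n$.
\end{theorem}

Uniqueness for the McKean--Vlasov equation is not assumed. Some condition on the characteristic is needed, since a system started on a shock can have a random limit \cite{DFT}.

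\begin{example}
Let $d=1$, $F=0$, $B=y$ for $|y|\le3$, and $G=\tanh m$, where $m$ is the mean of $\mu$. For $|\lambda|\le1$, equation \eqref{eq:npde} is Burgers' equation in $m$ with viscosity $\sigma^2/(2n)$. By Corollary~\ref{cor:values}, $V_\lambda$ is its usual entropy solution, and $V_\lambda(s,m)=\lambda+V_0(s,m+\lambda(T-s))$.

Take $\lambda=0$, $T>1$ and $m>0$ small. The McKean--Vlasov equation has three solutions, given by the roots of $y=\tanh(m+Ty)$. The positive root is selected. Its characteristic stays in $\{m>0\}$, where $V_0$ is smooth, so Theorem~\ref{thm:chaos} applies with $\tau=T$. This is the phenomenon found in \cite{DFT}. The reduction to $m$ is in general lost once $B$ depends nonlinearly on $x$, and our proofs never use it.
\end{example}

\subsection{Selection in large games}

Consider $n$ players with states
\[
dX^i_s=b(X^i_s,L^n(\X_s),a^i_s)\,ds+\sigma\,dW^i_s,\qquad X^i_0=x_i,
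\]
where $b$ is bounded and Lipschitz. The control $a^i$ takes values in a compact interval $A$ and is progressively measurable for the filtration of $(W^1,\dots,W^n)$. Some coordinates $\theta^i$ of $X^i$ form an exogenous type: their drift depends on $\theta^i$ only. Player $i$ buys at rate $a^i$, pays at a terminal price set by the population, and minimizes
\[
E\int_0^T\Big(c(\theta^i_s,a^i_s)+a^i_s\big(\lambda+g(L^n(\X_T))\big)\Big)ds .
\]
Here $g$ is any bounded Lipschitz function on $\cP_2$. The cost $c$ is bounded, continuous and uniformly strongly convex in $a$, with $\partial_ac$ Lipschitz. Then $\hat a(\theta,y)=\operatorname{argmin}_{a\in A}\{c(\theta,a)+ay\}$ is Lipschitz. Let $\Lambda$ be given by Theorem~\ref{thm:main} with $B(x,\mu,y)=b(x,\mu,\hat a(\theta,y))$, $F=0$ and $G=g$.

\begin{proposition}\label{prop:game}
In every open-loop Nash equilibrium, the expected price $P_0=\lambda+E[g(L^n(\X_T))]$ satisfies
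\[
|\Lambda(0,\mu,P_0)-\lambda|\le C\Big(m_q(L^n(\x))\sqrt{\varepsilon_n}+\cW_2(L^n(\x),\mu)\Big),
\]
where $C$ does not depend on $n$, $\x$, $\mu$, $\lambda$ or the equilibrium. Hence parts \textup{(i)} and \textup{(ii)} of Corollary~\ref{cor:values} hold with $P_0$ in place of $v^n_\lambda(0,\x^n)$.
\end{proposition}

We do not address the existence of such equilibria.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Subsection~\ref{sec:conv}}

The following properties of $\cC$ are immediate from its definition.
\begin{itemize}
\item[(C1)] If $\phi(y)>y$ for $y<\alpha$ and $\phi(y)\le y$ for $y>\beta$, then $\cC[\phi]=\alpha+|\{y\in[\alpha,\beta]:y<\phi(y)\}|$. In particular, if $\phi$ takes values in a compact interval $I$, then $\cC[\phi]$ lies in $I$ and depends only on $\phi|_I$.
\item[(C2)] $\cC$ is nondecreasing, and $\cC[\phi(\cdot-c)+c]=\cC[\phi]+c$.
\item[(C3)] $\cC[\phi]-\cC[\psi]\le|\{y:\psi(y)\le y<\phi(y)\}|$.
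\end{itemize}

We treat the limit and the particle system in one framework. Fix $N$ and $h$ with $Nh\le T$. Consider a product of $N$ probability spaces. Let $\cF_k$ be generated by the first $k$ coordinates, and let $E_k$ denote integration over the others.

A \emph{control} is a vector $\y=(y_0,\dots,y_{N-1})\in\RR^N$. A \emph{response} is a family $(f_0,\dots,f_N)$ of bounded, jointly measurable functions of $(\omega,\y)$, where $f_k$ is $\cF_k$-measurable in $\omega$ and depends only on the $y_j$ with $j\le k$. Define
\[
U_N=\lambda+f_N,\qquad U_k(y_0,\dots,y_{k-1})=\cC\big[y_k\mapsto E_kU_{k+1}(y_0,\dots,y_k)+hf_k(y_0,\dots,y_k)\big].
\]
The number $U(\lambda)=U_0$ is the \emph{value} of the response.

\begin{lemma}\label{lem:shift}
Let $(f_k)$ and $(f'_k)$ be responses with values $U$ and $U'$. Suppose that $f_k\le f'_k+\delta$ for all $k$, and that each $f'_k$ is $\ell$-Lipschitz in $\y$ for the maximum norm. Then
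\[
U(\lambda)+\delta\le U'(\lambda+K\delta),
\]
where $K$ depends only on $\ell$ and $T$.
\end{lemma}

\begin{proof}
Let $c_0=\delta$ and $c_{k+1}=c_k+h(\delta+\ell c_k)$. This sequence increases, and $c_N\le(1+T)e^{\ell T}\delta$. Choose $K$ with $K\delta\ge\delta+(1+\ell)c_N$. Compute $U_k$ with the shift $\lambda$ and $U'_k$ with the shift $\lambda+K\delta$. We claim that
\[
U'_k(y_0+c_0,\dots,y_{k-1}+c_{k-1})\ge U_k(y_0,\dots,y_{k-1})+c_k .
\]
For $k=N$ this follows from the choice of $K$. Assume it for $k+1$, and let $\phi'$ and $\phi$ be the functions to which $\cC$ is applied on the two sides. Then
\[
\phi'(y+c_k)\ge\phi(y)+c_{k+1}-h(\delta+\ell c_k)=\phi(y)+c_k,
\]
and (C2) gives the claim for $k$.
\end{proof}

Fix a grid time $t$, and put $t_k=t+kh$ with $t_N=T$. Identify a control with the path equal to $y_k$ on $[t_k,t_{k+1})$. Let $\mu^{\y}$ be the McKean--Vlasov flow started from $(t,\mu)$ and driven by this path. Let $\X^{\y}$ solve the forward equation in \eqref{eq:system} with this path in place of $\bar Y$. We use two responses:
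\begin{align}
f_k&=f(\mu^{\y}_{t_k},y_k),& f_N&=g(\mu^{\y}_T),\label{eq:resp}\\
f'_k&=f(L^n(\X^{\y}_{t_k}),y_k),& f'_N&=g(L^n(\X^{\y}_T)).\label{eq:respn}
\end{align}
In the second, the coordinates of $\omega$ are the Brownian increments on the grid intervals. The value of \eqref{eq:resp} is $V^h_\lambda(t,\mu)$. The value $v^{n,h}_\lambda(t,\x)$ of \eqref{eq:respn} satisfies
\[
v^{n,h}_\lambda(t,\x)=\cC\big[y\mapsto E[v^{n,h}_\lambda(t+h,\X^y_{t+h})]+hf(L^n(\x),y)\big].
\]
We extend it to all times as we did for $V^h$, and denote its inverse in $\lambda$ by $\Lambda^{n,h}$.

By (C1), both values lie within $M$ of $\lambda$. By Gronwall's inequality, both responses are $C$-Lipschitz in $\y$. Lemma~\ref{lem:shift} therefore gives
\begin{equation}\label{eq:growth}
V^h_{\lambda+C\delta}\ge V^h_\lambda+\delta,\qquad v^{n,h}_{\lambda+C\delta}\ge v^{n,h}_\lambda+\delta\qquad(\delta\ge0).
\end{equation}
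Replacing $\mu$ by $\nu$ changes \eqref{eq:resp} by at most $C\cW_2(\mu,\nu)$, so the lemma also gives $V^h_\lambda(t,\nu)\le V^h_{\lambda+C\cW_2(\mu,\nu)}(t,\mu)$.

For grid times $t\le s$, property (C1) places $V^h_\lambda(t,\mu)$ between the infimum and the supremum of $V^h_\lambda(s,\mu^{\y}_s)$ over $\y$, up to $L(s-t)$. Also $\cW_2(\mu^{\y}_s,\mu)\le C\sqrt{s-t}$. Passing to inverses, we obtain
\begin{equation}\label{eq:modh}
|\Lambda^h(t,\mu,y)-\Lambda^h(s,\nu,y')|\le C\big((|t-s|+h)^{1/2}+\cW_2(\mu,\nu)+|y-y'|\big).
\end{equation}

\begin{lemma}\label{lem:consistent}
For fixed $n$, we have $v^{n,h}_\lambda\to v^n_\lambda$ and $\Lambda^{n,h}\to\Lambda^n$ pointwise as $h\to0$.
\end{lemma}

\begin{proof}
Write $v=v^n_\lambda$, and let $C_n$ denote constants independent of $h$. By It\^o's formula and \eqref{eq:npde}, the difference $E[v(t+h,\X^y_{t+h})]-v(t,\x)$ equals
\[
E\int_t^{t+h}\Big(\sum_i\big[B(X^{y,i}_s,L^n(\X^y_s),y)-B(X^{y,i}_s,L^n(\X^y_s),v)\big]\cdot\partial_{x_i}v-f(L^n(\X^y_s),v)\Big)ds,
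\]
where $v$ is evaluated at $(s,\X^y_s)$. The integrand is bounded, so $v$ is $\frac12$-H\"older in time. It follows that
\[
\big|E[v(t+h,\X^y_{t+h})]+hf(L^n(\x),y)-v(t,\x)\big|\le C_nh\big(|y-v(t,\x)|+\sqrt h\big).
\]
Let $e(t)=\sup_{\x}|v^{n,h}_\lambda-v|(t,\x)$, and let $\phi$ be the function with $v^{n,h}_\lambda(t,\x)=\cC[\phi]$ in the recursion. Then $y-\phi(y)$ has the sign of $y-v(t,\x)$ as soon as
\[
|y-v(t,\x)|>\frac{e(t+h)+C_nh^{3/2}}{1-C_nh}.
\]
By (C1), $e(t)$ is at most this fraction. Since $e(T)=0$, we get $e\le C_n\sqrt h$. So $v^n_\lambda$ inherits \eqref{eq:growth} and is strictly increasing in $\lambda$. Convergence of the inverses follows.
\end{proof}

We next bound the size of reachable sets. The Gaussian width of a compact subset $S$ of a Hilbert space is $\gw(S)=E\sup_{z\in S}\mathsf G(z)$, where $\mathsf G$ is the isonormal process. We use three standard results \cite[Theorems 7.2.11, 7.4.1 and 9.1.1]{Ve}, in which $C$ is universal.
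\begin{itemize}
\item[(G1)] (Sudakov--Fernique.) An $\ell$-Lipschitz map multiplies the width by at most $\ell$.
\item[(G2)] (Sudakov.) The set $S$ contains a $\delta$-net with at most $\exp(C\gw(S)^2/\delta^2)$ points.
\item[(G3)] (Matrix deviation.) If $S\subset\RR^m$ and $\Pi$ is a $D\times m$ matrix with independent $N(0,1/D)$ entries, then $E\sup_{z,z'\in S}\big||\Pi(z-z')|-|z-z'|\big|\le C\gw(S)/\sqrt D$.
\end{itemize}

An \emph{$\ell$-system} on a Hilbert space $H$ is a recursion
\[
z_0=0,\qquad z_{k+1}=z_k+hb_k(z_k,y_k),
\]
where each $b_k:H\times\RR\to H$ is bounded by $\ell$ and $\ell$-Lipschitz. Given a compact interval $I$, let $S_k$ be the set of values of $z_k$ for $\y\in I^N$, and put
\[
A_k=b_k(S_k\times I)\cup\{0\},\qquad S=hA_0+\dots+hA_{N-1}.
\]
These sets are compact, and $S$ contains every $S_k$. The next argument is similar to the complexity bounds for residual networks in \cite{EMW}.

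\begin{lemma}\label{lem:width}
The widths $\gw(A_k)$ and $\gw(S)$ are bounded by a constant depending only on $\ell$, $T$ and $|I|$.
\end{lemma}

\begin{proof}
Width is additive over products and Minkowski sums. Adding the origin to a set increases its width by at most the norm of any of its points. By (G1), $\gw(A_k)\le\ell(\gw(S_k)+|I|)+\ell$. Also $\gw(S_{k+1})\le\gw(S_k)+h\gw(A_k)$. Gronwall's inequality concludes the proof.
\end{proof}

The following lemma is the main step. Its constants depend neither on $h$ nor on the dimension of $H$.

\begin{lemma}\label{lem:rare}
Let $(z_k)$ be an $\ell$-system. Let $U$ be the value of the deterministic response $f_k=\hat f_k(z_k,y_k)$, $f_N=\hat f_N(z_N)$, where the $\hat f_k$ are bounded by $\ell$ and $\ell$-Lipschitz. Let $U'$ be the value of any response $(f'_k)$ bounded by $\ell$. Fix $\lambda\in\RR$ and $\delta>0$, and put
\[
R=(\ell+1)(1+T),\qquad I=[\lambda-R,\lambda+R].
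\]
Suppose that $\Omega_0\subset\dots\subset\Omega_N$ are events with $\Omega_k\in\cF_k$, and that outside $\Omega_k$ we have $|f'_k-f_k|\le\delta$ for all $\y\in I^N$. Then, for $h\le h_0$,
\[
U(\lambda-C\delta)-e^{C/\delta^2}P(\Omega_N)\le U'(\lambda)\le U(\lambda+C\delta)+e^{C/\delta^2}P(\Omega_N),
\]
where $C$ and $h_0>0$ depend only on $\ell$ and $T$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\ell$ and $T$. Each value lies within $R$ of its shift, so we may assume that $\delta$ is smaller than a given constant and that $P(\Omega_N)<1$. Then $\Omega_0$ is empty. We prove the upper bound. The lower bound follows by reversing the signs of the perturbations below.

\emph{Step 1: reduction to dimension $D=\lceil\delta^{-2}\rceil$.}
Choose an orthogonal projection of finite rank that moves the points of $S$ and of all the $A_k$ by at most $\delta$. Compose it with a Gaussian matrix as in (G3). By Lemma~\ref{lem:width}, the expected additive distortion on each of these sets is at most $C\delta$. Hence there are a bounded linear map $\Pi:H\to\RR^D$ and numbers $\delta_k\ge\delta$, with $\sum_kh\delta_k\le C\delta$, such that
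\begin{equation}\label{eq:JL}
\big||\Pi(z-z')|-|z-z'|\big|\le C\delta\ \text{ on }S,\qquad
|\Pi(v-v')|\le|v-v'|+\delta_k\ \text{ on }A_k .
\end{equation}
On $S_k\times I$ we then have
\[
|\Pi b_k(z,y)-\Pi b_k(z',y')|\le\ell\,|(\Pi z,y)-(\Pi z',y')|+C\delta_k .
\]
Take a maximal $\delta_k$-separated subset of $\Pi S_k\times I$, and one preimage of each of its points. On this subset, $(\Pi z,y)\mapsto\Pi b_k(z,y)$ is $C$-Lipschitz. Kirszbraun's theorem extends it to a $C$-Lipschitz map $a_k:\RR^D\times\RR\to\RR^D$. By maximality,
\[
|a_k(\Pi z,y)-\Pi b_k(z,y)|\le C\delta_k\qquad\text{on }S_k\times I.
\]
In the same way we find $C$-Lipschitz functions $\bar f_k$, bounded by $\ell$, with $|\bar f_k(\Pi z,y)-\hat f_k(z,y)|\le C\delta$ on $S_k\times I$. The function $\bar f_N$ does not depend on $y$.

Let $Q_0$ be the closed ball of radius $\delta$ about the origin of $\RR^D$. For $\xi_0\in Q_0$ and $\y\in I^N$, set $\xi_{k+1}=\xi_k+ha_k(\xi_k,y_k)$. Gronwall's inequality gives $|\xi_k-\Pi z_k|\le C\delta$, and therefore
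\begin{equation}\label{eq:output}
|\bar f_k(\xi_k,y_k)-f_k(\y)|\le C_1\delta .
\end{equation}
Let $Q_k$ be the compact set of all these $\xi_k$. By (G2) and \eqref{eq:JL}, it is covered by $e^{C/\delta^2}$ balls of radius $C\delta$. Thus
\begin{equation}\label{eq:volume}
\vol(Q_k)\le e^{C/\delta^2}C^D\vol(Q_0)\le e^{C'/\delta^2}\vol(Q_0).
\end{equation}

\emph{Step 2: two schemes on $\RR^D$.}
Assume $(2C_1+1)\delta\le1$, and put $\bar f^+_k=\bar f_k+(C_1+1)\delta$. For a bounded Borel function $u$ on $\RR^D$, let
\[
\mathcal T_ku(\xi)=\cC\big[y\mapsto u(\xi+ha_k(\xi,y))+h\bar f^+_k(\xi,y)\big].
\]
Define $u_N=\lambda+\bar f^+_N$ and $u_k=\mathcal T_ku_{k+1}$. Define random functions $\tilde u_k$ as follows. On $\Omega_k$, let $\tilde u_k$ be the constant $\lambda+(\ell+1)(1+(N-k)h)$, which bounds both $u_k$ and $U'_k$ from above. Outside $\Omega_k$, let $\tilde u_k=\mathcal T_k(E_k\tilde u_{k+1})$ if $k<N$, and $\tilde u_N=u_N$.

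In these recursions $\cC$ is applied only to functions with values in $I$. By (C1), only controls in $I$ matter. Backward induction, using (C2) and \eqref{eq:output}, shows that $\tilde u_k\ge u_k$, and that $U'_k(y_0,\dots,y_{k-1})\le\tilde u_k(\xi_k)$ for all $\xi_0\in Q_0$ and $\y\in I^N$. Likewise $u_0(\xi_0)$ is at most the value of the response $(f_k+(2C_1+1)\delta)$. By Lemma~\ref{lem:shift}, that value is at most $U(\lambda+C\delta)$. Averaging over $\xi_0$ gives
\begin{equation}\label{eq:average}
U'(\lambda)-U(\lambda+C\delta)\le\frac1{\vol(Q_0)}\int_{Q_0}(\tilde u_0-u_0)\,d\xi .
\end{equation}

\emph{Step 3: the $L^1$ estimate.}
The map
\[
\Theta_k(\xi,y)=\big(\xi+ha_k(\xi,y),\,y-h\bar f^+_k(\xi,y)\big)
\]
differs from the identity by a $Ch$-Lipschitz map. For $h\le h_0$ it is injective, and taking preimages multiplies Lebesgue measure by at most $(1-Ch)^{-D-1}\le e^{C'hD}$. It sends $Q_k\times I$ into $Q_{k+1}\times\RR$. So, outside $\Omega_k$, property (C3) gives
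\begin{align*}
\int_{Q_k}(\tilde u_k-u_k)\,d\xi
&\le\big|\Theta_k^{-1}\{(\xi,y):\xi\in Q_{k+1},\ u_{k+1}(\xi)\le y<E_k\tilde u_{k+1}(\xi)\}\big|\\
&\le e^{ChD}E_k\int_{Q_{k+1}}(\tilde u_{k+1}-u_{k+1})\,d\xi .
\end{align*}
The numbers $e_k=E[\one_{\Omega_k^c}\int_{Q_k}(\tilde u_k-u_k)\,d\xi]$ therefore satisfy $e_N=0$ and
\[
e_k\le e^{ChD}\big(e_{k+1}+2R\vol(Q_{k+1})P(\Omega_{k+1}\setminus\Omega_k)\big).
\]
With \eqref{eq:volume}, this yields $e_0\le e^{C/\delta^2}\vol(Q_0)P(\Omega_N)$. Insert this bound in \eqref{eq:average}.
\end{proof}

We now realize \eqref{eq:resp} by a system. Let $H$ be the space of square integrable $\RR^d$-valued functions of $(x,w)$, where $x$ has law $\mu$ and $w$ is an independent Brownian path on $[t,T]$ started at $0$. Put $\zeta_s(x,w)=x+\sigma w_s$, and solve in $H$
\begin{equation}\label{eq:lift}
\dot z_s=B\big(\zeta_s+z_s,\cL(\zeta_s+z_s),\y(s)\big),\qquad z_t=0 .
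\end{equation}
Then $\mu^{\y}_s=\cL(\zeta_s+z^{\y}_s)$. The vector field is bounded and Lipschitz on $H\times\RR$, so the values at grid times form an $\ell$-system with $\ell\le C$. Solving \eqref{eq:lift} for each $(x,w)$, with $\mu^{\y}$ given, defines $z^{\y}_s(x,w)$ everywhere. This function is bounded by $LT$ and is $C$-Lipschitz for the norm $|x|+\|w\|_\infty$.

\begin{lemma}\label{lem:lln}
Let $\mu=L^n(\x)$, let $h\le n^{-1/4}$, and let $I$ be a compact interval. For all $r\ge0$,
\[
P\Big(\sup_{\y\in I^N}\sup_{s\in[t,T]}\cW_2(L^n(\X^{\y}_s),\mu^{\y}_s)>Cm_q(\mu)\sqrt{\varepsilon_n}+r\Big)\le e^{-nr^2/C},
\]
where $C$ also depends on $|I|$.
\end{lemma}

\begin{proof}
We may assume $W^i_t=0$. For a function $z$ of $(x,w)$, write $[z]=(z(x_i,W^i))_{i\le n}$. Then $E\|[z]\|_n^2=|z|_H^2$. Put
\[
\Delta=\sup_{\y\in I^N}\sup_{s\in[t,T]}\cW_2\big(L^n([\zeta_s+z^{\y}_s]),\mu^{\y}_s\big).
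\]
Gronwall's inequality gives $\|\X^{\y}_s-[\zeta_s+z^{\y}_s]\|_n\le C\Delta$. So it is enough to prove the bound for $\Delta$.

As a function of $(W^1,\dots,W^n)$, $\Delta$ is $Cn^{-1/2}$-Lipschitz for the Cameron--Martin norm. A $\kappa$-Lipschitz functional $\Psi$ satisfies $Ee^{a(\Psi-E\Psi)}\le e^{a^2\kappa^2/2}$ for all real $a$, by Gaussian concentration \cite{Le}. It therefore remains to show that $E\Delta\le Cm_q(\mu)\sqrt{\varepsilon_n}$. Put $\rho=n^{-1/4}$, and note that $\rho\le C\sqrt{\varepsilon_n}$.

\emph{Step 1: empirical distances.}
Let $S^*=\{z^{\y}_{t_k}:\y\in I^N,\ k\le N\}$ and
\[
\Xi=\sup_{z,z'\in S^*}\big(\|[z]-[z']\|_n^2-|z-z'|_H^2\big)\ge0 .
\]
For fixed Brownian paths, the pair $(z^{\y}_{t_k},[z^{\y}_{t_k}])$ follows a $C$-system on $H\times(\RR^{nd},\|\cdot\|_n)$. By Lemma~\ref{lem:width}, both $S^*$ and $[S^*]$ have width at most $C$.

Since $|z|\le LT$ pointwise, the map $([z],[z'])\mapsto(|z-z'|^2(x_i,W^i))_{i\le n}$ is $C$-Lipschitz for the norms $\|\cdot\|_n$. Symmetrization with independent standard Gaussian variables $\gamma_i$, followed by (G1), gives
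\[
E\,\Xi\le C\,E\sup_{z,z'\in S^*}\frac1n\sum_{i=1}^n\gamma_i\,|z-z'|^2(x_i,W^i)\le Cn^{-1/2}=C\rho^2 .
\]

\emph{Step 2: a net.}
By (G2), $S^*$ contains a $\rho$-net $\mathcal N$ for the norm of $H$ with at most $e^{C\sqrt n}$ points. Split $[t,T]$ into at most $C\sqrt n$ intervals $J$ of length at most $\rho^2$. For $z\in\mathcal N$, put
\[
\Delta_{z,J}=\sup_{s\in J}\cW_2\big(L^n([\zeta_s+z]),\cL(\zeta_s+z)\big).
\]
Within one grid interval, $z^{\y}_s$ moves by at most $Lh\le L\rho$ pointwise. Hence
\[
\Delta\le\max_{z,J}\Delta_{z,J}+C\rho+\sqrt\Xi .
\]
Each $\Delta_{z,J}$ is $Cn^{-1/2}$-Lipschitz. The exponential moment bound above then gives
\[
E\max_{z,J}\Delta_{z,J}\le\max_{z,J}E\Delta_{z,J}+Cn^{-1/2}(\sqrt n)^{1/2}=\max_{z,J}E\Delta_{z,J}+C\rho .
\]

\emph{Step 3: one point of the net.}
Let $s$ be the left endpoint of $J$, and put $\psi=\zeta_s+z$. By Doob's inequality, $E\Delta_{z,J}\le E\cW_2(L^n([\psi]),\cL(\psi))+C\rho$.

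Draw an i.i.d.\ sample $\bxi$ from $\mu$, independent of the Brownian motions. Choose a permutation $\pi$, depending only on $\bxi$, such that $\frac1n\sum_j|\xi_j-x_{\pi(j)}|^2=\cW_2^2(L^n(\bxi),\mu)$. The variables $\psi(\xi_j,W^{\pi(j)})$ are i.i.d.\ with law $\cL(\psi)$. Since $\psi$ is $C$-Lipschitz, their empirical measure is within $C\cW_2(L^n(\bxi),\mu)$ of $L^n([\psi])$. Two applications of \eqref{eq:FG} give
\[
E\cW_2(L^n([\psi]),\cL(\psi))\le Cm_q(\mu)\sqrt{\varepsilon_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$, $\x$, a grid time $t$ and $\lambda\in\RR$. Let $\mu=L^n(\x)$ and $h\le h_0\wedge n^{-1/4}$. Put $\delta=Km_q(\mu)\sqrt{\varepsilon_n}$, with $K$ a large constant, and suppose first that $\delta\le1$. Apply Lemma~\ref{lem:rare} to \eqref{eq:resp} and \eqref{eq:respn}, with
\[
\Omega_k=\Big\{\sup_{\y\in I^N}\max_{j\le k}\cW_2(L^n(\X^{\y}_{t_j}),\mu^{\y}_{t_j})>\frac\delta{2L}\Big\}.
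\]
For $K$ large, Lemma~\ref{lem:lln} gives $P(\Omega_N)\le e^{-n\delta^2/C}$, with $C$ independent of $K$. Moreover $n\delta^4\ge K^4/C$. So we can fix $K$ such that
\[
e^{C/\delta^2}P(\Omega_N)\le e^{-1/\delta^2}\le\delta .
\]
Together with \eqref{eq:growth}, this yields
\[
V^h_{\lambda-C\delta}(t,\mu)\le v^{n,h}_\lambda(t,\x)\le V^h_{\lambda+C\delta}(t,\mu).
\]
Since $\lambda$ is arbitrary,
\begin{equation}\label{eq:discrete}
|\Lambda^{n,h}(t,\x,y)-\Lambda^h(t,L^n(\x),y)|\le Cm_q(L^n(\x))\sqrt{\varepsilon_n}.
\end{equation}
This bound also holds if $\delta>1$, because its left side is at most $2M$.

By \eqref{eq:discrete} and Lemma~\ref{lem:consistent}, the upper and lower limits of $\Lambda^h(t,L^n(\x),y)$ as $h\to0$ differ by at most $Cm_q(L^n(\x))\sqrt{\varepsilon_n}$. A finitely supported measure with rational weights is of the form $L^n(\x)$ for arbitrarily large $n$. So $\Lambda^h$ converges at all such measures.

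These measures are dense in $\cP_2$. By \eqref{eq:modh}, $\Lambda^h$ converges everywhere, uniformly on compact sets, and the limit satisfies \eqref{eq:modulus}. Letting $h\to0$ in \eqref{eq:discrete} and using \eqref{eq:modulus} gives \eqref{eq:main}. Finally, \eqref{eq:iid} follows from \eqref{eq:FG} and Jensen's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:entropy}}

We first restate the scheme in terms of $\Lambda^h$. For a grid time $t<T$ and $\mu\in\cP_2$, put
\[
\psi(y)=\Lambda^h\big(t+h,\Phi^y_h\mu,y-hf(\mu,y)\big).
\]
Then, for all real $p$ and $c$,
\begin{equation}\label{eq:rearr}
|\{y\le p:\Lambda^h(t,\mu,y)>c\}|\le|\{y\le p:\psi(y)\ge c\}| .
\end{equation}
Indeed, $\psi(y)<c$ implies $y<V^h_c(t+h,\Phi^y_h\mu)+hf(\mu,y)$. So by \eqref{eq:scheme}, $p-V^h_c(t,\mu)$ is at most the right side of \eqref{eq:rearr}. On the other hand, $\Lambda^h(t,\mu,y)>c$ implies $y>V^h_c(t,\mu)$.

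By continuity, \eqref{eq:rearr} implies $\Lambda^h(t,\mu,p)\le\max_{y\le p}\psi(y)$. Starting from any $(t_0,\nu_0,p_0)$ with $t_0$ on the grid, we can therefore choose
\begin{equation}\label{eq:path}
y_k\le p_k,\qquad \nu_{k+1}=\Phi^{y_k}_h\nu_k,\qquad p_{k+1}=y_k-hf(\nu_k,y_k)
\end{equation}
so that $\Lambda^h(t_k,\nu_k,p_k)$ is nondecreasing in $k$. We call this a \emph{descending path}. The same argument gives
\[
|\{y\ge p:\Lambda^h(t,\mu,y)<c\}|\le|\{y\ge p:\psi(y)\le c\}|,
\]
and hence \emph{ascending paths}, with $y_k\ge p_k$, along which $\Lambda^h$ is nonincreasing.

\begin{proof}[Proof that $\Lambda$ is an entropy solution]
The terminal condition is clear. We check the subsolution inequality; the other one is symmetric.

Let $(\bar t,\bar X,\beta)$, $\varphi$, $\chi$ and $\alpha$ be as in Definition~\ref{def:entropy}, and put $\lambda_0=\Lambda(\bar t,\bar X,\beta)$. Normalize $\varphi(\bar t,\bar X)=\lambda_0$ and $\chi(\beta)=0$, so that $\Lambda\le\varphi+\chi$. We fix $\eta\in(0,\frac12)$, then take $\tau>0$ small, and then let $h\to0$. The symbol $o(1)$ refers to the last limit.

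Let $t_0$ be the first grid point with $t_0\ge\bar t$, and let $J=\lfloor\tau/h\rfloor$. For $k\le J$, let $R_k\subset\HH$ be the set of states reachable at time $t_k$ from $(t_0,\bar X)$. These states differ from $\bar X$ by at most $L\tau$ almost surely. The corresponding laws thus lie in a compact subset of $\cP_2$, on which $\Lambda^h\to\Lambda$ uniformly for bounded $y$. By the definition of $\alpha$, there is $\gamma>0$, depending on $\eta$, such that for small $\tau$ and $h$,
\begin{equation}\label{eq:below}
\Lambda^h(t_k,X,y)\le\lambda_0-\gamma\qquad\text{for }k\le J,\ X\in R_k,\ y\le\alpha-\eta .
\end{equation}
Take a descending path from $(t_0,\bar X,\alpha)$, with lifted states $X_k\in R_k$. Along it $\Lambda^h\ge\lambda_0-o(1)$. By \eqref{eq:below}, all $p_k$ and $y_k$ lie in $[\alpha-2\eta,\alpha+L\tau]$.

\emph{Case $\alpha=\beta$.}
Since $\Lambda\le\varphi+\chi$, the total change of $\varphi+\chi$ along the path is at least $-o(1)$. Passing from $p_k$ to $y_k$ does not increase $\chi$. The change in step $k$ is therefore at most
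\[
\int_{t_k}^{t_{k+1}}\cA\varphi(s,X_s,y_k)\,ds+\chi\big(y_k-hf(\nu_k,y_k)\big)-\chi(y_k),
\]
where $X_s$ is the trajectory from $X_k$ to $X_{k+1}$. Sum over $k$, divide by $\tau$, and let $h$, $\tau$ and $\eta$ tend to zero in this order. This gives $\cA\varphi-f\chi'\ge0$ at $(\bar t,\bar X,\beta)$.

\emph{Case $\alpha<\beta$.}
Here $\chi=0$ on $[\alpha,\beta]$, so $\chi'(\beta)=0$. Also $\Lambda\le\varphi$ for $y\le\beta$. Put $r=\cA\varphi(\bar t,\bar X,\cdot)$ and $K=1+\max_{[\alpha-1,\beta]}|r|$. For small $\tau$ we have $|\cA\varphi(s,X,y)-r(y)|\le\eta$ at all reachable $(s,X)$ and all $y\in[\alpha-1,\beta]$. Define
\[
e_k(y)=\sup_{X\in R_k}\big(\Lambda^h(t_k,X,y)-\varphi(t_k,X)\big),\qquad
\beta_k=\beta-Lh(J-k),
\]
\[
\mathfrak m_k=\int_{-\infty}^{\beta_k}(e_k(y)+2K\tau)^+\,dy .
\]
The functions $e_k$ are nondecreasing. The descending path shows that
\begin{equation}\label{eq:floor}
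e_k(y)\ge-K\tau-o(1)\qquad\text{for }y\ge\alpha+L\tau .
\end{equation}

Apply \eqref{eq:rearr} at $X\in R_k$, with $p=\beta_k$ and level $\varphi(t_k,X)+c$, where $c\ge-2K\tau$. By \eqref{eq:below}, the points $y<\alpha-2\eta$ do not contribute to the right side when $\tau$ is small. The sets on the left are intervals ending at $\beta_k$, so we may take the supremum over $X$. We obtain
\[
|\{y\le\beta_k:e_k(y)>c\}|\le\big|\{y\in[\alpha-2\eta,\beta_k]:e_{k+1}(y+Lh)+h(r(y)+\eta)\ge c\}\big| .
\]
Integrate over $c\ge-2K\tau$. By \eqref{eq:floor}, the positive part can be dropped for $y\ge\alpha+L\tau$. Hence
\[
\mathfrak m_k\le\mathfrak m_{k+1}+h\Big(\int_\alpha^\beta r\,dy+C'(\eta+\tau)\Big),
\]
with $C'$ independent of $h,\tau,\eta$.

Since $e_0(\alpha)\ge-o(1)$, we have $\mathfrak m_0\ge2K\tau(\beta-\alpha-L\tau)-o(1)$. By \eqref{eq:below} and the bound $\Lambda\le\varphi$, we have $\mathfrak m_J\le2K\tau(\beta-\alpha+\eta)+o(1)$. Sum over $k$, divide by $\tau$, and pass to the limit as before. This gives $\int_\alpha^\beta r\,dy\ge0$.
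\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\Gamma$ be a subsolution and $\Gamma'$ a supersolution, with $\Gamma\le\Gamma'$ at time $T$. We show that $\Gamma\le\Gamma'$.

To confine $y$ to a bounded set, let $\vartheta(r)=r-\kappa\sqrt{1+r^2}$ with $0<\kappa<\frac12$, and put $\Gamma_\kappa=\vartheta\circ\Gamma$. This function also satisfies the subsolution inequality. Indeed, suppose that $\Gamma_\kappa\le\varphi+\chi$, with equality at a point where $\varphi=r_0$ and $\chi=0$. Since $\vartheta^{-1}$ is convex and increasing,
\[
\Gamma\le\tfrac12\vartheta^{-1}(2\varphi-r_0)+\tfrac12\vartheta^{-1}(r_0+2\chi),
\]
with equality at the same point. The inequality for this pair is a positive multiple of the inequality for $(\varphi,\chi)$.

If $\Gamma\le\Gamma'$ fails, then $\Sigma=\sup(\Gamma_\kappa-\Gamma'-\rho(T-t))>0$ for some $\kappa,\rho>0$. For $\eta\in(0,1)$, consider on $\cD^2\times\RR^2$ the function
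\[
\Psi=\Gamma_\kappa(t,X,y)-\Gamma'(s,X',y')-\rho(T-t)-\mathfrak p,\qquad
\mathfrak p=\frac{|X-X'|^2+((y-y')^+)^2}{2\eta}+\frac{(t-s)^2}{2\eta^3}.
\]
It tends to $-\infty$ as $|y|+|y'|\to\infty$, uniformly in $\mathbf z=(t,X,s,X')$. So $\max_{y,y'}\Psi$ is continuous and bounded above on the closed set $\cD^2$.

The Borwein--Preiss principle in Hilbert space \cite[Chapter 1, Theorem 4.2]{CLSW} now gives a point $\mathbf z_0$ such that $\Psi-\eta|\mathbf z-\mathbf z_0|^2$ attains its maximum, at a point where $|\mathbf z-\mathbf z_0|\le1$ and $\Psi\ge\Sigma-\eta$. We work at this point.

There $\mathfrak p$ is bounded uniformly in $\eta$. So $|X-X'|$, $(y-y')^+$ and $|t-s|$ tend to $0$ with $\eta$. By uniform continuity and monotonicity in $y$, we have $\Psi+\mathfrak p\le\Sigma+o(1)$, and hence $\mathfrak p\to0$. Also $t,s<T$ for small $\eta$, because $\Gamma_\kappa\le\Gamma'$ at time $T$ and $\Sigma>0$.

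We apply Definition~\ref{def:entropy} to $\Gamma_\kappa$ and to $\Gamma'$, each time freezing the variables of the other function. There are two cases.
\begin{itemize}
\item If $y>y'$, both functions $\chi$ have positive derivative at the contact point. The two intervals of averaging are then $I_1=\{y\}$ and $I_2=\{y'\}$.
\item If $y\le y'$, let $\alpha$ be the left end of the level set of $\Gamma_\kappa(t,X,\cdot)$ through $y$. Let $\beta$ be the right end of the level set of $\Gamma'(s,X',\cdot)$ through $y'$. Then $(\alpha,\beta)$ also maximizes $\Psi$ in $(y,y')$, and by monotonicity so do $(\beta,\beta)$ and $(\alpha,\alpha)$. Thus both functions are constant on $[\alpha,\beta]$. Test $\Gamma_\kappa$ at $(\beta,\beta)$ and $\Gamma'$ at $(\alpha,\alpha)$. The intervals are $I_1=I_2=[\alpha,\beta]$, and both terms $\chi'$ vanish.
\end{itemize}
In both cases, subtracting the two inequalities gives
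\begin{align*}
\rho&\le\Big\langle\frac{X-X'}\eta,\ \avg_{I_1}\hat B(t,X,\cdot)-\avg_{I_2}\hat B(s,X',\cdot)\Big\rangle\\
&\qquad+\frac{(y-y')^+}\eta\big(f(\mu(s,X'),y')-f(\mu(t,X),y)\big)+C\eta\\
&\le\frac C\eta\Big(|X-X'|^2+((y-y')^+)^2+|t-s|\Big)+C\eta .
\end{align*}
The right side is at most $C(\mathfrak p+\sqrt{\eta\mathfrak p}+\eta)$, which tends to $0$. This contradicts $\rho>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chaos}}

Constants may now depend on $c$ and $m_q(\mu)$.

\emph{Step 1: the function $l(s)=\Lambda(s,\mu_s,\bar y_s)$ is constant on $[0,\tau]$.}
Let $0\le s<s+\rho\le\tau$. Take a descending path \eqref{eq:path} with $J=\lfloor\rho/h\rfloor-1$ steps, started from $(\mu_s,\bar y_s)$ at the first grid time $t_0\ge s$. Along it, $\Lambda^h\ge l(s)-o(1)$ as $h\to0$, and $\cW_2(\nu_k,\mu_s)\le C\sqrt\rho$. By \eqref{eq:modh},
\[
\Lambda(s,\mu_s,p_k)\ge l(s)-C\sqrt\rho-o(1).
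\]
Condition \eqref{eq:regular} then gives $p_k\ge\bar y_s-C\sqrt\rho-o(1)$. Also $p_k\le\bar y_s+L\rho$.

The controls $y_k$ are therefore within $C\sqrt\rho+o(1)$ of the values of $\bar y$ on $[s,s+\rho]$. Gronwall's inequality and \eqref{eq:path} give
\[
\cW_2(\nu_k,\mu_{s+kh})\le C\rho^{3/2}+o(1),\qquad
p_J\le\bar y_s-h\sum_{k<J}f(\nu_k,y_k)\le\bar y_{s+\rho}+C\rho^{3/2}+o(1).
\]
Letting $h\to0$, we find $l(s)\le l(s+\rho)+C\rho^{3/2}$. An ascending path gives $l(s)\ge l(s+\rho)-C\rho^{3/2}$. So $l$ is constant, equal to $l(0)=\lambda$.

\emph{Step 2: coupling.}
We have $\Lambda^n(s,\X_s,\bar Y_s)=\lambda=l(s)$. By \eqref{eq:regular} and \eqref{eq:main}, for $s\le\tau$,
\begin{align*}
c\,|\bar Y_s-\bar y_s|&\le|\Lambda(s,\mu_s,\bar Y_s)-\Lambda^n(s,\X_s,\bar Y_s)|\\
&\le C\big(m_q(L^n(\X_s))\sqrt{\varepsilon_n}+\cW_2(L^n(\X_s),\mu_s)\big).
\end{align*}
Since $B$ is bounded, $E[m_q(L^n(\X_s))^2]\le C$. Put $e(s)=E[\sup_{r\le s}|X^i_r-\tilde X^i_r|^2]$, which does not depend on $i$ by symmetry. The $\tilde X^i$ are i.i.d., so \eqref{eq:FG} gives
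\[
E[\cW_2^2(L^n(\X_s),\mu_s)]\le2e(s)+C\varepsilon_n .
\]
Comparing \eqref{eq:system} with \eqref{eq:char}, we get $e(s)\le C\int_0^s(e(r)+\varepsilon_n)\,dr$. Gronwall's inequality proves the first assertion.

If $\tau=T$, then $l(T)=\lambda$ reads $\bar y_T=\lambda+g(\mu_T)$. Hence $E[\tilde Y^i_s]=\bar y_s$. Finally, $Y^i_s-\tilde Y^i_s$ is the conditional expectation, in the filtration of the particle system, of the difference of the terminal values plus the integrated difference of the generators. Doob's inequality, (Lip) and the first assertion give the last estimate.\qed

\subsection{Proof of Proposition~\ref{prop:game}}

Let $(a^i)$ be a Nash equilibrium with states $\X$. Let $(P_s)$ be the martingale with terminal value $\lambda+g(L^n(\X_T))$.

If player $i$ switches to a control $a'$, the types do not change. By Gronwall's inequality, the terminal price changes by at most $Cn^{-1/2}\int_0^T|a'_s-a^i_s|\,ds$. The equilibrium property therefore gives
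\[
0\le E\int_0^T\Big(c(\theta^i_s,a'_s)-c(\theta^i_s,a^i_s)+(a'_s-a^i_s)P_s+Cn^{-1/2}|a'_s-a^i_s|\Big)ds .
\]
Take $a'=\hat a(\theta^i,P)$ on the set where $|a^i-\hat a(\theta^i,P)|>Kn^{-1/2}$, and $a'=a^i$ elsewhere. For $K$ large, strong convexity makes the integrand negative on that set, so the set is null. Thus $|a^i-\hat a(\theta^i,P)|\le Kn^{-1/2}$ almost everywhere.

Let $\X'$ solve the forward equation in \eqref{eq:system} with $P$ in place of $\bar Y$. Then $\|\X_T-\X'_T\|_n\le Cn^{-1/2}$, and so
\[
|P_T-\lambda-g(L^n(\X'_T))|\le\eta:=Cn^{-1/2}.
\]
Put $R_s=P_s-v^n_{\lambda+\eta}(s,\X'_s)$. This process is bounded and $R_T\le0$. By It\^o's formula and \eqref{eq:npde}, its drift has the form $\kappa_sR_s$ with $\kappa$ bounded. Hence $e^{-\int_0^s\kappa_r\,dr}R_s$ is a martingale, and $R_0\le0$. The same argument with $\lambda-\eta$ gives
\[
v^n_{\lambda-\eta}(0,\x)\le P_0\le v^n_{\lambda+\eta}(0,\x).
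\]
So $|\Lambda^n(0,\x,P_0)-\lambda|\le\eta$, and \eqref{eq:main} completes the proof.\qed

\end{document}
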